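\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}\newcommand{\calT}{\mathcal T}
\newcommand{\bx}{\boldsymbol x}\newcommand{\bX}{\boldsymbol X}
\newcommand{\tx}{\tilde{\boldsymbol x}}\newcommand{\tX}{\tilde{\boldsymbol X}}
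\newcommand{\eps}{\varepsilon}\newcommand{\vr}{\varrho}\newcommand{\al}{\alpha}
\newcommand{\pl}{\mathfrak p}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dec}{dec}\DeclareMathOperator{\step}{step}

\title[A folk theorem for Markov equilibria]{A Folk Theorem for Markov Equilibria of Finite-State Ergodic Games with Many Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ identical players who control noisy finite-state Markov chains in discrete time, interact through their empirical distribution, and minimize an ergodic cost. We show that the exact Nash equilibria in stationary Markov strategies obey a folk theorem as $n\to\infty$. Every stationary distribution whose social cost is below the mean field minmax value is a limit of such equilibria, and every cost between the stationary social optimum and the minmax value is a limit of equilibrium costs. Thus the ergodic Nash system fails to converge to the mean field game whenever an interior mean field equilibrium has a nonzero marginal externality, even under Lasry--Lions monotonicity. The result holds for every time step in the discretization of a continuous-time game, and for polynomially small discount rates. The equilibria store a slow random walk in the players' own states and enforce their actions through simultaneous-move games between blocks of players.
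\end{abstract}

\medskip
\noindent{\bf Keywords:} Mean field games, convergence problem, ergodic cost, Markov perfect equilibrium, folk theorem.

\noindent{\bf AMS Classification:} 91A16, 91A15, 49N80, 60J10.

\tableofcontents

\section{Introduction}

This paper concerns the convergence problem for finite-state mean field games (MFGs) with an ergodic cost, played in discrete time. The stationary Markov equilibria of the $n$-player game are described by the {\it ergodic Nash system}:
\begin{equation}\tag{NS$_0$}\label{NS0}
\begin{cases}
\vr^i+v^i(\bx)=H(x_i,\psi^i(\bx))+F(x_i,\mu^i(\bx)),\\
\psi^i_y(\bx)=\sum_{\bx':\,x'_i=y}v^i(\bx')\prod_{j\ne i}\gamma^*_{x'_j}(x_j,\psi^j(\bx)).
\end{cases}
\end{equation}
Here $\bx\in\{1,\dots,d\}^n$ lists the players' states and $\mu^i(\bx)$ is the empirical distribution of the players other than $i$. The data are the coupling $F$ and the Hamiltonian $H$, whose optimal selector is $\gamma^*$. The number $\vr^i$ is the long-run cost of player $i$. When $F$ is monotone, one expects $\vr^i$ to approach the value of the MFG as $n\to\infty$.

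Our main result is that this expectation fails, and that it fails for general games. Let $\vr^-$ be the least social cost of a stationary population. Let $\vr^+$ be the largest cost that a stationary population can impose on a player who best responds to it. The value of the MFG lies between these numbers, and an externality is enough to separate them. Whenever $\vr^-<\vr^+$, we construct exact solutions of \eqref{NS0} whose values converge to any prescribed point of $[\vr^-,\vr^+]$.

\subsection{Background}
MFGs originate in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e, and Caines \cite{HMC}. Finite-state models were developed by Gomes, Mohr, and Souza in discrete time \cite{GMS10} and in continuous time \cite{GMS13}. On a finite horizon, the convergence of closed-loop equilibria was proved through the master equation in \cite{CDLL}, and for finitely many states in \cite{BC,CP}. Lacker \cite{Lac} obtained a convergence theorem that needs no monotonicity and allows path-dependent strategies. For short horizons in discrete time, see H\"ofer, Soner, and Y{\i}lmaz \cite{HSY}.

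With an ergodic cost, convergence is known when each player observes only her own state \cite{LL,Fel,ABC,Bis}. Tangpi and Zhang \cite{TZ} recently treated open-loop equilibria under displacement monotonicity. Toward the closed-loop problem, Cardaliaguet and Porretta \cite{CaPo} solved the ergodic master equation on the torus in a weak sense. Cohen and Zell \cite{CZ1} found a classical solution in the finite-state case, with the convergence of Markov equilibria as their stated goal. Their subsequent paper \cite{CZ2} builds approximate equilibria from this solution and records the convergence problem as open.

The closest earlier result is due to Cardaliaguet and Rainer \cite{CR}. They consider diffusions with a coupling that does not depend on the player's own state. They show that the costs between the social optimum and the minmax value are limits of approximate equilibria in strategies that remember the whole past. They leave open the case of the ergodic Nash system, that is, of exact equilibria without memory. We settle the discrete-time, finite-state form of that question: the whole interval survives.

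Folk theorems for stochastic games \cite{Dut,FY,HSTV} extend the theory of repeated games with imperfect monitoring \cite{FLM}. They use history-dependent strategies, as do the folk theorems with finite recall \cite{HO}. In our result, each action is a deterministic function of the current configuration and is the unique best response there. Every configuration follows every other with positive probability, and there is no public randomization device.

\subsection{Outline of the Paper and the Main Results}
Proposition \ref{prop:stat} locates the value of the MFG in $[\vr^-,\vr^+]$ and gives bounds that all equilibria satisfy. Theorem \ref{thm:main} is the folk theorem. It prescribes the limiting law of the empirical distribution as well as the costs. Corollary \ref{cor:main} draws the consequences for the convergence problem. The construction has three ingredients.

First, the population can remember. We divide the players into finitely many groups, each made of two blocks. By shifting its head counts by $o(n)$, a block displays one digit of a {\it phase} $\theta$. The phase performs a very slow random walk on a cycle of length about $n^{10}$. Each phase has a plan that tells the groups which distributions to hold.

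Second, the two blocks of a group police each other. The probability that the phase moves up rather than down depends on the product of the blocks' deviations from their targets. If a step of the phase matters greatly to the group, in either direction, the blocks face a bilinear game with large stakes. This game has an equilibrium in which both blocks are on target in expectation, and a tiny bias in one block supplies the incentive that the other one needs. The expected product is then so small that the random walk is undisturbed. This is what allows us to get exact equilibria with strictly convex control costs.

Third, each group's value function has a maximum and a minimum on the cycle, and near these points a step is worth too little to enforce anything. There we leave the group free to best respond. Near the maximum the rest of the population punishes it, and near the minimum it is rewarded. We schedule the plans so that only one group is free at a time.

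Several of these ideas have ancestors. Continuation values that diffuse along a closed curve appear in Sannikov \cite{San}, following \cite{FLM}. History is encoded in current play in \cite{BCS}, and our encoding is the quantization scheme of \cite{CW}. Payments that depend on another player's secret randomization are used in \cite{RO}, and small games that force a mixed action are standard in complexity theory \cite{DGP}.

\subsection{Organization of the Paper}
Section \ref{sec:model} contains the model and the results. Section \ref{sec:lemmas} collects two elementary lemmas, and Section \ref{sec:stat} proves Proposition \ref{prop:stat}. Section \ref{sec:sched} builds the schedule, its encoding, and a convex class of strategy profiles. Section \ref{sec:values} estimates the value functions on this class. Section \ref{sec:proof} finds an equilibrium in the class and proves Theorem \ref{thm:main}.

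\subsection{Notation and Basic Definitions}
Fix $d\ge2$ and write $[d]:=\{1,\dots,d\}$. Let $\calP$ be the set of probability vectors on $[d]$, viewed as rows, and let $\calM_0:=\{v\in\R^d:\sum_xv_x=0\}$. The standard basis is $(e_y)$, and $\vec1$ is a vector of ones. We write $|\cdot|$ for the $\ell^1$ norm, $\|\cdot\|$ for the supremum norm, and $\osc G:=\max G-\min G$. Interiors and balls are taken relative to translates of $\calM_0$. For $\bx\in[d]^n$, set
\[
\mu(\bx):=\frac1n\sum_je_{x_j},\qquad \mu^i(\bx):=\frac1{n-1}\sum_{j\ne i}e_{x_j},\qquad F^i(\bx):=F(x_i,\mu^i(\bx)).
\]
A quantity is {\it negligible} if it is $O(n^{-k})$ for every $k$. An event has {\it overwhelming probability} if its complement has negligible probability.

\section{The model and the main results}\label{sec:model}

\subsection{Description of the Game}
At each time $t=0,1,\dots$, player $i\in[n]$ is in a state $X^i_t\in[d]$ and picks a probability vector $a^i_t$ from a set $A_{X^i_t}\subset\calP$. The next states are drawn independently, with $X^i_{t+1}$ having law $a^i_t$. Everyone observes the configuration $\bX_t$, but not the others' actions. For a discount rate $r\in(0,1)$ and in the ergodic case $r=0$, the costs are
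\begin{align*}
J^i_r&:=r\,\E\sum_{t\ge0}(1-r)^t\big\{f(X^i_t,a^i_t)+F^i(\bX_t)\big\},\\
J^i_0&:=\limsup_{T\to\infty}\frac1T\,\E\sum_{t<T}\big\{f(X^i_t,a^i_t)+F^i(\bX_t)\big\}.
\end{align*}

\begin{definition}
A {\it stationary Markov profile} consists of maps $\al^i$ on $[d]^n$ with $\al^i(\bx)\in A_{x_i}$. It is a {\it stationary Markov equilibrium} if no player can lower her cost, from any initial configuration, by using another strategy. The other strategy may be randomized and history-dependent.
\end{definition}

\subsection{Assumptions}
The following hold throughout.
\begin{itemize}
\item[($A_1$)] Each $A_x$ is compact and convex with nonempty interior. There is $\kappa>0$ such that $a_y\ge\kappa$ for all $x,y\in[d]$ and $a\in A_x$.
\item[($A_2$)] Each $f(x,\cdot)$ is continuous and strongly convex on $A_x$.
\item[($A_3$)] Each $F(x,\cdot)$ is differentiable on $\calP$ with a Lipschitz derivative.
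\end{itemize}
Monotonicity of $F$ is neither assumed nor excluded. Define
\[
H(x,v):=\min_{a\in A_x}\{f(x,a)+a\cdot v\},
\]
and let $\gamma^*(x,v)$ be the minimizer. By ($A_2$), $|\gamma^*(x,v)-\gamma^*(x,v')|\le C_\gamma\osc(v-v')$. By ($A_1$), any two actions are within $1-2\kappa$ in total variation, so
\begin{equation}\label{eq:contr}
\osc\big(H(\cdot,v)-H(\cdot,v')\big)\le(1-2\kappa)\osc(v-v').
\end{equation}
For $r\in[0,1)$, the Nash system is
\begin{equation}\tag{NS$_r$}\label{NS}
\begin{cases}
\vr^i+v^i(\bx)=H(x_i,\psi^i(\bx))+F^i(\bx),\qquad \al^i(\bx)=\gamma^*(x_i,\psi^i(\bx)),\\
\psi^i_y(\bx)=(1-r)\sum_{\bx':\,x'_i=y}v^i(\bx')\prod_{j\ne i}\al^j_{x'_j}(\bx).
\end{cases}
\end{equation}
The first line is the Bellman equation of player $i$ against the others. By the usual verification argument, any solution gives a stationary Markov equilibrium $\al$ with $J^i_r=\vr^i+rv^i(\bX_0)$.

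\subsection{The MFG System}
By \eqref{eq:contr}, for each $\mu\in\calP$ the equation
\begin{equation}\label{eq:HJ}
\vr(\mu)+u^\mu_x=H(x,u^\mu)+F(x,\mu),\qquad x\in[d],
\end{equation}
has a unique solution $(\vr(\mu),u^\mu)\in\R\times\calM_0$, and it is continuous in $\mu$. Let $\Gamma^\mu$ be the matrix with rows $\gamma^*(x,u^\mu)$ and let $\pi^\mu$ be its invariant law. A {\it mean field equilibrium} (MFE) is a distribution $\bar m$ with $\pi^{\bar m}=\bar m$. Its value is $\bar\vr:=\vr(\bar m)$.

\begin{remark}\label{rem:euler}
Take the continuous-time model of \cite{CZ1}, with rates in $[\mathfrak a_l,\mathfrak a_u]\subset(0,\infty)$ and a strongly convex control cost. Fix a time step $h$ with $h(d-1)\mathfrak a_u<1$. Let $A_x$ consist of the vectors $e_x+ha$, where $a$ is an admissible rate vector, and keep the running costs. Then ($A_1$)--($A_3$) hold. With potential $hu^{\bar m}$, the equations for an MFE are exactly the ergodic MFG system of \cite{CZ1}. The objects $\calD$, $S$, and $\vr^\pm$ defined next do not depend on $h$.
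\end{remark}

Call a matrix $P$ a {\it policy} if $P_x\in A_x$ for every row $x$, and an {\it interior policy} if each $P_x$ is interior to $A_x$. Let $\calD$ be the set of invariant laws of policies, and $\calD^\circ$ that of interior policies. Define
\begin{gather*}
\Lambda(\nu,m):=\min\Big\{\sum_x\nu_xf(x,P_x):P\text{ is a policy},\ \nu P=m\Big\},\\
c(m,\mu):=\Lambda(m,m)+\sum_xm_xF(x,\mu),\qquad S(m):=c(m,m).
\end{gather*}
Thus $S(m)$ is the social cost of holding the population at $m\in\calD$. If $mP=m$, then \eqref{eq:HJ} gives
\begin{equation}\label{eq:gap}
\sum_xm_x\{f(x,P_x)+F(x,\mu)\}-\vr(\mu)=\sum_xm_x\{f(x,P_x)+P_x\cdot u^\mu-H(x,u^\mu)\}\ge0.
\end{equation}
Hence $\vr(\mu)=\min_{\calD}c(\cdot,\mu)=c(\pi^\mu,\mu)$. The {\it stationary social optimum} and the {\it minmax value} are
\[
\vr^-:=\min_{m\in\calD}S(m),\qquad \vr^+:=\max_{\mu\in\calD}\vr(\mu).
\]

\begin{proposition}[Stationary Costs]\label{prop:stat}\leavevmode
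\begin{enumerate}[(i)]
\item Every MFE satisfies $\vr^-\le\bar\vr\le\vr^+$.
\item Let $\bar m$ be an MFE such that $\Gamma^{\bar m}$ is an interior policy and the marginal externality $\mathfrak e:=\sum_x\bar m_xD_\mu F(x,\bar m)$ is a nonzero linear form on $\calM_0$. Then $\bar\vr<\vr^+$. If each $f(x,\cdot)$ is differentiable, then also $\vr^-<\bar\vr$.
\item If $\mu\mapsto\sum_x\mu_xF(x,\mu)$ is convex, then every stationary Markov profile satisfies $\frac1n\sum_iJ^i_0\ge\vr^--O(1/n)$. If $F(x,\mu)=F_0(x)+F_1(\mu)$ with $F_1$ concave, then every stationary Markov equilibrium satisfies $J^i_0\le\vr^+$ for all $i$.
\end{enumerate}
\end{proposition}

\subsection{The Folk Theorem}
Under a stationary Markov profile, the chain $(\bX_t)$ has a unique invariant law by ($A_1$).

\begin{theorem}[Markov Folk Theorem]\label{thm:main}
Let $\Pi$ be a probability measure on $\calD$ with $\int S\,d\Pi<\vr^+$, and let $r_n\in[0,n^{-40}]$. For all large $n$, the $n$-player game with discount rate $r_n$ has a stationary Markov equilibrium, given by a solution of \eqref{NS} with $r=r_n$, such that as $n\to\infty$:
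\begin{enumerate}[(i)]
\item $J^i_{r_n}\to\int S\,d\Pi$, uniformly in the player $i$ and in the initial configuration;
\item under the invariant law, the distribution of $\mu(\bX)$ converges weakly to $\Pi$.
\end{enumerate}
\end{theorem}

\begin{corollary}[The Convergence Problem]\label{cor:main}
Suppose that $\vr^-<\vr^+$, and take $r=0$.
\begin{enumerate}[(i)]
\item Each number in $[\vr^-,\vr^+]$ is the common limit of all players' costs along a sequence of stationary Markov equilibria.
\item The set $\{m\in\calD:S(m)<\vr^+\}$ has nonempty interior. Each of its points is the limit in probability of the stationary empirical distribution along such a sequence.
\item If $F(x,\mu)=F_0(x)+F_1(\mu)$ with $F_1$ affine, then the set of limit points of the average equilibrium cost is exactly $[\vr^-,\vr^+]$.
\end{enumerate}
\end{corollary}

By Proposition \ref{prop:stat}(ii), the hypothesis is mild. Adding a linear function of $\mu$ to $F$ changes neither the MFEs nor monotonicity, and all but one linear form on $\calM_0$ make $\mathfrak e$ nonzero. In the convex case of Proposition \ref{prop:stat}(iii), the corollary also shows that the best Markov equilibria are asymptotically efficient.

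\begin{example}
In Remark \ref{rem:euler}, take $d=2$, rates $a\in[1,3]$ with cost $(a-2)^2/2$, and $F(x,\mu)=\mu_x+\mu_1$. This coupling is strictly monotone. The unique MFE is $(\frac12,\frac12)$, with $\bar\vr=1$. In terms of $z=m_1-\frac12\in[-\frac14,\frac14]$, one finds $\Lambda(m,m)=8z^2$, $S(m)=1+z+10z^2$, and $\vr(m)=1+z-z^2/8$. So for every $h<1/3$, the limits of equilibrium costs fill $[39/40,159/128]$. Every $m$ with $0.29\le m_1\le0.61$ is a limit of equilibrium distributions.
\end{example}

\begin{remark}
The players are identical, but our equilibria are not symmetric: a player's action depends on her state, her block, and the head counts of all blocks. The proof also uses simultaneous moves, and the time step is fixed before $n\to\infty$. We make no claim about symmetric equilibria or about the continuous-time Nash system. The exponent $40$ is not optimized.
\end{remark}

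\subsection{Proofs Outline}
We first treat the phase as an additional state variable and define a compact convex class $\calA$ of profiles that follow the schedule. For each profile in $\calA$, we analyze the value functions with the phase frozen (Proposition \ref{prop:frozen}), and then their increments from phase to phase (Proposition \ref{prop:values}). These increments are large for every group that is not free. We then apply Kakutani's theorem on $\calA$ to a correspondence that resolves the game between the two blocks of each group. Reading the phase from the configuration turns the fixed point into a solution of \eqref{NS}.

\section{Preliminary Lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:D}
The function $\Lambda$ is convex and lower semicontinuous, and it is continuous at $(m,m)$ for $m\in\calD^\circ$. The set $\calD$ is compact and convex, $\calD^\circ$ is open and nonempty, and $m\mapsto\Lambda(m,m)$ is strictly convex on $\calD$. If $m\in\calD$ and $m^\circ\in\calD^\circ$, then $m_t:=(1-t)m+tm^\circ\in\calD^\circ$ for $t\in(0,1]$, and $S(m_t)\to S(m)$ as $t\to0$.
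\end{lemma}

\begin{proof}
Given $(\nu,P)$ and $(\nu',P')$, put $\nu'':=(1-t)\nu+t\nu'$ and $P''_x:=((1-t)\nu_xP_x+t\nu'_xP'_x)/\nu''_x$, choosing any row when $\nu''_x=0$. Then $P''$ is a policy and $\nu''P''=(1-t)\nu P+t\nu'P'$. This gives the convexity statements and $m_t\in\calD^\circ$. Strict convexity follows from ($A_2$), because points of $\calD$ have positive entries and distinct points come from distinct policies. Lower semicontinuity and compactness follow from the compactness of the set of policies.

If $P$ is interior and $mP=m$, then for $(\nu,m')$ near $(m,m)$ the rows $P_x+m'-\nu P$ form an interior policy that sends $\nu$ to $m'$. So $\calD^\circ$ is open, and $(m,m)$ is interior to the domain of the convex function $\Lambda$. Finally, a lower semicontinuous convex function is continuous along segments in its domain.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $X_1,\dots,X_k$ be independent, with laws $a_j\in\calP$ whose entries are at least $\kappa$. Put $Z:=\sum_je_{X_j}$, and define $\tilde Z$ in the same way from laws $\tilde a_j$. There are $C,c_*>0$, depending only on $d$ and $\kappa$, such that:
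\begin{enumerate}[(i)]
\item the laws of $Z+e_y$ and $Z+e_z$ are within $C/\sqrt k$ in total variation;
\item the laws of $Z$ and $\tilde Z$ are within $Ck^{-1/2}|\sum_j(a_j-\tilde a_j)|+Ck^{-1}\sum_j|a_j-\tilde a_j|$ in total variation;
\item for $q\ge2$, the law of $Z_1\bmod q$ is within $qe^{-c_*k/q^2}$ of uniform in total variation.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With probability $2\kappa$, generate $X_j$ by a fair choice between $y$ and $z$. Condition on the set of $N$ indices generated in this way and on the remaining variables. We are then comparing a $\mathrm{Bin}(N,\frac12)$ law with its unit shift. Their distance is the largest atom, which is at most $(N+1)^{-1/2}$. Now average over $N$.

(ii) Let $\|G\|\le1$. Splitting $Z$ into two independent halves and using (i) twice shows that the second differences of $\E G(Z+\cdot)$ in directions $e_y-e_z$ are $O(1/k)$. Interpolate linearly from $a_j$ to $\tilde a_j$. The derivative of $\E G(Z)$ is $\sum_j(\tilde a_j-a_j)\cdot G_j$, where $G_j(y):=\E G(Z-e_{X_j}+e_y)$. By (i), $\osc G_1\le C/\sqrt k$. The sums that define $G_j$ and $G_1$ differ in one term, so $\osc(G_j-G_1)\le C/k$. The claim follows.

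(iii) For $p\in[\kappa,1-\kappa]$ and $l\not\equiv0\pmod q$, we have $|1-p+pe^{2\pi\mathrm il/q}|\le e^{-c_*/q^2}$. Apply Fourier inversion.
\end{proof}

\section{Proof of Proposition \ref{prop:stat}}\label{sec:stat}

\subsection{Proof of (i)} An MFE lies in $\calD$ and satisfies $\bar\vr=\vr(\bar m)=S(\bar m)$.

\subsection{Proof of (ii)} Since $\bar m\in\calD^\circ$, we have $m:=\bar m+v\in\calD$ for small $v\in\calM_0$. By the continuity of $\mu\mapsto\pi^\mu$,
\[
\vr(m)=c(\pi^m,m)\ge\bar\vr+\sum_x\pi^m_x\{F(x,m)-F(x,\bar m)\}=\bar\vr+\mathfrak e\cdot v+o(|v|).
\]
So $\vr^+>\bar\vr$. Next, the policy $P_x:=\Gamma^{\bar m}_x+m-m\Gamma^{\bar m}$ preserves $m$ and is within $O(|v|)$ of $\Gamma^{\bar m}$. If $f$ is differentiable, the right side of \eqref{eq:gap} with $\mu=\bar m$ is $o(|v|)$. Therefore $S(m)\le\bar\vr+\mathfrak e\cdot v+o(|v|)$, and $\vr^-<\bar\vr$.

\subsection{Proof of (iii)} Work under the invariant law of a stationary Markov profile. The law $m^i$ of $X^i$ is preserved by the policy $P_x:=\E[\al^i(\bX)\mid X^i=x]$. So $m^i\in\calD$ and, by Jensen's inequality, $\E f(X^i,\al^i(\bX))\ge\Lambda(m^i,m^i)$. Moreover, $\frac1n\sum_iF^i=\sum_x\mu_xF(x,\mu)+O(1/n)$ with $\mu=\mu(\bX)$. In the convex case, the average cost is thus at least $S(\frac1n\sum_im^i)-O(1/n)$.

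If $F=F_0+F_1$, then $\Gamma^\mu$ does not depend on $\mu$, and $\vr(\mu)=\vr_0+F_1(\mu)$ for a constant $\vr_0$. Let player $i$ deviate to this policy. Under the invariant law of the new profile, she pays $\vr_0+\E F_1(\mu^i(\bX))\le\vr(\E\mu^i(\bX))\le\vr^+$, because $\E\mu^i(\bX)\in\calD$. \qed

\section{Preliminary Results: A Schedule Stored in the Players' States}\label{sec:sched}

By a diagonal argument, it suffices to prove Theorem \ref{thm:main} up to an arbitrarily small error. We may also replace $\Pi$ by a weakly close measure with nearly the same mean social cost $\rho_\Pi:=\int S\,d\Pi$. By Lemma \ref{lem:D}, we can push $\Pi$ into a compact subset of $\calD^\circ$ and then make it finitely supported there.

Choose $m^+\in\calD^\circ$ with $\vr(m^+)>\rho_\Pi$, and let $m^-$ be an atom of $\Pi$ of least social cost. Then $\vr(m^-)\le S(m^-)\le\rho_\Pi<S(m^+)$. After moving a little mass from $m^-$ to $m^+$, we have, for some $\beta>0$,
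\begin{equation}\label{eq:margin}
\vr(m^-)+2\beta\le\rho_\Pi\le\vr(m^+)-2\beta.
\end{equation}

We now fix the parameters, in the following order.
\begin{itemize}
\item Constants $K$ and $C_1$ that depend only on the data of the game. They are specified in Section \ref{sec:values}.
\item A small $\eta\in(0,1)$ with $2\eta(\|f\|+\|F\|)\le\beta$.
\item A multiple $M$ of $40$ with $M\ge\max\{120,\,2K/\kappa,\,100C_1/\beta\}$.
\item A small $\sigma>0$, as in Lemma \ref{lem:sched} below.
\end{itemize}
Then $n$ is taken large. We write $C_0$ for constants that depend only on the data, and in particular not on $K$ or $M$. The constants $C,c_*$ and the terms $O(\cdot),o(\cdot)$ may depend on everything fixed before $n$. All estimates are uniform in the player, the phase, the configuration, the profile, and $r\in[0,n^{-40}]$.

\subsection{The Schedule}
There are $M$ groups. A {\it plan} $\pl$ is of one of two kinds, and it has a cost vector $c(\pl)\in\R^M$.
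\begin{itemize}
\item In a {\it full plan}, every group $g$ is {\it controlled} and has a target $m_g\in\calD^\circ$. We put $\mu_\pl:=\frac1M\sum_gm_g$ and $c_g(\pl):=c(m_g,\mu_\pl)$. The plan is {\it uniform} if all targets agree.
\item In the {\it free plan} $(g,m)$, where $m\in\{m^-,m^+\}$, the group $g$ is {\it free}, and the others are controlled with target $m$. We put $\mu_\pl:=m+(\pi^m-m)/M$, $c_g(\pl):=\vr(m)$, and $c_{g'}(\pl):=c(m,\mu_\pl)$ for $g'\ne g$.
\end{itemize}

\begin{lemma}\label{lem:sched}
There is $\rho$ with $|\rho-\rho_\Pi|\le2\eta(\|f\|+\|F\|)$ such that the following holds for all small $\sigma$. There are a plan-valued step function $\pl(t)$ on $\R/\Z$ and a Lipschitz function $\Upsilon:\R/\Z\to\R^M$, with
\[
\Upsilon'(t)=\rho\vec1-c(\pl(t))\quad\text{a.e.},\qquad\int_0^1\Upsilon(t)\,dt=0,
\]
such that:
\begin{enumerate}[(i)]
\item each of the $2M$ free plans is used for a time $\sigma$;
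\item $|\Upsilon_g(t)|\ge\beta\sigma/3$ whenever $g$ is controlled in $\pl(t)$;
\item the uniform plan with target $m$ is used for a time at least $(1-\eta)(1-2M\sigma)\Pi(\{m\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Full dimension:} Take $m^\circ\in\calD^\circ$ and $v\ne0$ with $m^\circ\pm v\in\calD^\circ$. Consider the full plan with targets $(m^\circ+v,m^\circ-v,m^\circ,\dots,m^\circ)$. By strict convexity, the mean $\rho_1$ of its costs exceeds its last cost $S(m^\circ)$, so its cost vector is not constant. The convex hull of the permutations of this vector is therefore a neighborhood of $\rho_1\vec1$ in the hyperplane of vectors with mean $\rho_1$. Add the uniform plan with target $m^\circ$. We get finitely many full plans whose cost vectors have a convex hull containing a neighborhood of $\rho^\circ\vec1$ in $\R^M$, where $\rho^\circ:=(\rho_1+S(m^\circ))/2$.

Set $\rho:=(1-\eta)\rho_\Pi+\eta\rho^\circ$. Every small vector in $\R^M$ is then a convex combination of vectors $\rho\vec1-c(\pl)$, with $\pl$ full, in which the uniform plan with target $m$ has weight at least $(1-\eta)\Pi(\{m\})$.

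{\bf A closed polygon:} Put $v^{g,\pm}:=\rho\vec1-c((g,m^\pm))$. By \eqref{eq:margin}, $v_g^{g,-}\ge\beta$ and $v_g^{g,+}\le-\beta$. Let $R_0:=\beta+\max\|v^{g,\pm}\|$. For $s\in\{-1,1\}^M$, let $\Omega_s$ be the convex set $\{z:s_gz_g\ge\beta/2\text{ for all }g\}$.

Pass from $s=-\vec1$ to $s=\vec1$ and back, by flipping the signs $1,\dots,M$ in turn, twice. To a flip of $g$, associate a segment with displacement $v^{g,-}$ if the flip is upward and $v^{g,+}$ if it is downward. Its midpoint has coordinate $g$ equal to $0$, and each other coordinate $g'$ equal to $s_{g'}R_0$. This segment leads from the old set $\Omega_s$ to the new one. Along it, all coordinates other than $g$ have modulus at least $\beta/2$.

Join consecutive segments by straight connectors, inserting one extra vertex $z^+\in\Omega_{\vec1}$ and one extra vertex $z^-\in\Omega_{-\vec1}$. Traverse each segment in time $\sigma$ and each connector in time $t_*:=(1-2M\sigma)/(2M+2)$. The time average of the polygon is $z^0+t_*(z^++z^-)$, where $z^0$ does not depend on $z^\pm$ and $\|z^0\|\le2R_0$. It vanishes for $z^\pm:=\pm(\beta+R_0/t_*)\vec1-z^0/(2t_*)$.

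{\bf Replacing velocities by plans:} Multiply the polygon by $\sigma$. The segments now have velocities $v^{g,\pm}$, and we use the corresponding free plans on them. The connectors have speed $O(\sigma)$, so for small $\sigma$ their velocities are convex combinations as in the first step. Cut each connector's time interval into many equal parts, and share each part among full plans according to these weights. The resulting closed path is uniformly as close to the scaled polygon as we wish. Subtracting its mean gives $\Upsilon$.
\end{proof}

\subsection{The Encoding}
Set
\[
q:=\lfloor n^{1/4}\rfloor,\qquad L:=q^{40},\qquad w:=\lceil n^{2/3}\rceil,\qquad\eps:=n^{-14},\qquad\delta:=n^{-7}.
\]
A {\it phase} is an element $\theta$ of $\Z/L\Z$, and its plan is $\pl(\theta/L)$. Divide the players into $2M$ {\it blocks} whose sizes differ by at most one. Each group consists of two blocks, and $B'$ denotes the partner of the block $B$. In a given phase, blocks and players are controlled or free according to their group. A {\it relabeling} is a permutation of $[n]$ that preserves each block.

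{\bf Digits:} Let $Z_B(\bx):=\sum_{j\in B}e_{x_j}$, and let $\calL_B$ be the set of $z\in\Z_+^d$ with sum $|B|$ such that $w$ divides $z_1,\dots,z_{d-1}$. Let $\hat Z_B$ be the point of $\calL_B$ nearest to $Z_B$, and put $\xi_B:=Z_B-\hat Z_B$. All ties are broken by fixed rules. Then $|\xi_B|\le2dw$, and $\hat Z_B=z$ whenever $z\in\calL_B$ and $|Z_B-z|<w$.

The {\it digit} of $z\in\calL_B$ is $z_1/w\bmod q$. A phase has $40$ digits in base $q$, and we put group $g$ in charge of the position $g\bmod40$. Let $\calL_B(\theta)$ be the set of points of $\calL_B$ that carry the digit of $\theta$ in the position assigned to $B$. Let $\dec(\bx)$ be the phase that has, in each position, the most frequent digit among the points $\hat Z_B(\bx)$ of the blocks in charge. At least three groups share each position, and at most one is free. Hence
\begin{equation}\label{eq:dec}
\dec(\bx)=\theta\quad\text{if }\hat Z_B(\bx)\in\calL_B(\theta)\text{ for every block $B$ controlled in phase }\theta.
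\end{equation}

{\bf Targets:} For each of the finitely many targets $m$ in the schedule, fix an interior policy $P$ with $mP=m$. Choose $\zeta>0$ such that $A_x$ contains the ball of radius $\zeta$ around $P_x$, for all these policies. Let $B$ be controlled in phase $\theta$, with target $m$. Let $T^*_B(\theta)$ be the point of $\calL_B(\theta)$ nearest to $|B|m$, and set
\[
T_B(\theta,\bx):=\begin{cases}T^*_B(\theta),&\text{if }\big|\hat Z_B(\bx)-|B|m\big|\le\zeta|B|/4,\\
\text{the point of $\calL_B(\theta)$ nearest to }\hat Z_B(\bx)P,&\text{otherwise.}\end{cases}
\]
These roundings move a point by $O(qw)=o(n)$, so $|T_B-Z_BP|\le\zeta|B|/2$. The set $\sum_{j\in B}A_{x_j}$ therefore contains the ball of radius $\zeta|B|/2$ around $T_B$. On that ball, define
\[
\Phi_B(\bx,z):=\min\Big\{\sum_{j\in B}f(x_j,a_j):a_j\in A_{x_j},\ \sum_{j\in B}a_j=z\Big\}=|B|\,\Lambda\Big(\frac{Z_B}{|B|},\frac z{|B|}\Big).
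\]
This function is convex and $O(n)$, hence $C$-Lipschitz on the ball of half the radius.

The matrix $P$ contracts $\calM_0$ by the factor $1-2\kappa$. So there is $t_0$, independent of $n$, such that iterating $\hat Z_B\mapsto T_B$ reaches the fixed point $T_B^*(\theta)$ within $t_0$ steps. In phase $\theta$, we call $\bx$ {\it settled} if $\hat Z_B(\bx)=T_B^*(\theta)$ for all controlled $B$. We write $\bx\sim\tx$ if $\hat Z_B(\bx)=\hat Z_B(\tx)$ for all controlled $B$. We also put
\[
\dist(\bx,\tx):=\#\{j\text{ free}:x_j\ne\tilde x_j\}+\mathbf 1\{Z_B(\bx)\ne Z_B(\tx)\text{ for some controlled }B\}.
\]

{\bf Moving the phase:} Split the groups into two families of equal size. For $l\in\{1,2\}$, define
\[
s_l(\theta,\bx):=\frac1{n^2}\sum_{\{B,B'\}}\xi_B(\bx)\cdot\xi_{B'}(\bx),\qquad
U_l(\bx):=\sum_{k=1}^{120}q^{-k}\big(Z_{B_k}(\bx)_1\bmod q\big).
\]
The first sum runs over the controlled groups of family $l$. In the second, $B_1,\dots,B_{120}$ are fixed distinct blocks of the {\it other} family. For large $n$, we have $|s_l|<1/2$.

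If exactly one $l$ satisfies $U_l<\eps$, set $\step(\theta,\bx):=1$ when $U_l<\eps(\frac12+s_l)$, and $\step(\theta,\bx):=-1$ otherwise. In all other cases, set $\step(\theta,\bx):=0$. The phase read from a configuration is
\[
\tau(\bx):=\dec(\bx)+\step(\dec(\bx),\bx).
\]
It is invariant under relabelings.

\subsection{A Convex Class of Profiles}
We consider profiles $\al^i(\theta,\bx)\in A_{x_i}$ that are defined for all pairs $(\theta,\bx)$ and are equivariant under relabelings. For a controlled block, its {\it excess} is
\[
E_B(\theta,\bx):=\sum_{j\in B}\al^j(\theta,\bx)-T_B(\theta,\bx)\in\calM_0.
\]
Let $\calA$ be the set of such profiles that satisfy the following in every phase.
\begin{itemize}
\item[(C1)] For controlled $B$, $|E_B|\le\delta$.
\item[(C2)] For controlled $B$, $\sum_{j\in B}f(x_j,\al^j)\le\Phi_B(\bx,T_B)+n^{3/4}$.
\item[(C3)] For free $i$, $|\al^i(\theta,\bx)-\al^i(\theta,\tx)|\le K\dist(\bx,\tx)/n$ whenever $\bx\sim\tx$ and $x_i=\tilde x_i$.
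\item[(C4)] For free $i$ in the plan $(g,m)$, $|\al^i(\theta,\bx)-\Gamma^m_{x_i}|\le K/M$ whenever $\bx$ is settled.
\end{itemize}
The set $\calA$ is compact and convex. It is nonempty: let controlled blocks attain $\Phi_B(\bx,T_B)$, and let free players use $\Gamma^m$.

Given $\al\in\calA$ and $(\theta,\bx)$, let $\bX'$ have independent coordinates with laws $\al^j(\theta,\bx)$.

\begin{lemma}[One Step]\label{lem:step}
Let $\al\in\calA$, and condition on $X'_i=y$. With overwhelming probability, $\hat Z_B(\bX')=T_B(\theta,\bx)$ for all controlled $B$, and $\tau(\bX')\in\{\theta-1,\theta,\theta+1\}$. Moreover,
\begin{equation}\label{eq:step}
\PP\big(\tau(\bX')=\theta\pm1\mid X'_i=y\big)=\eps(1\pm s^i_y)+O(\eps^2).
\end{equation}
Here $s^i_y:=0$ if $i$ is free, and $s^i_y:=n^{-2}(e_y-\al^i)\cdot E_{B'}$ if $i$ is in the controlled block $B$.
\end{lemma}

\begin{proof}
By (C1) and Hoeffding's inequality, $\PP(|Z_B(\bX')-T_B|\ge w)\le Ce^{-c_*n^{1/3}}$. Together with \eqref{eq:dec}, this gives the first assertions. It also gives $\dec(\bX')=\theta$ and $\xi_B(\bX')=Z_B(\bX')-T_B$, with overwhelming probability.

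Distinct blocks are independent. So, up to a negligible error,
\[
\E[s_1+s_2\mid X_i'=y]=n^{-2}\sum_{\{B,B'\}}E_B\cdot E_{B'}+s^i_y=s^i_y+O(\eps).
\]
By Lemma \ref{lem:sums}(iii), $U_l(\bX')$ is uniform on a grid of mesh $q^{-120}=O(\eps^2)$, again up to a negligible error. It is independent of $s_l(\theta,\bX')$ and of $U_{3-l}(\bX')$. Hence the event $\{U_1<\eps,\ U_2<\eps\}$ has probability $O(\eps^2)$. A step $\pm1$ therefore has conditional probability $\sum_l\eps(\frac12\pm\E[s_l\mid X'_i=y])+O(\eps^2)$.
\end{proof}

\begin{lemma}[Coupling]\label{lem:coup}
Let $\al\in\calA$, fix a phase, and let $\bx\sim\tx$. The next configurations can be coupled so that
\[
\E\dist(\bX',\tX')\le(1-\kappa)\dist(\bx,\tx).
\]
This remains true if one free player's action is replaced, in both copies, by the same probability vector. In that case her next states agree.
\end{lemma}

\begin{proof}
If $\dist(\bx,\tx)=0$, the claim follows from equivariance. Suppose otherwise, and let $B$ be controlled. The target $T_B$ is the same for both configurations. After a relabeling within $B$, they differ at $O(w)$ players of $B$.

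Call a family of actions $a_j\in A_{x_j}$, $j\in B$, {\it nearly optimal} if $|\sum_ja_j-T_B|=o(n)$ and its cost is at most $\Phi_B(\bx,T_B)+o(n)$. The midpoint of two such families costs at least $\Phi_B(\bx,T_B)-o(n)$. By strong convexity, they satisfy $\sum_j|a_j-a_j'|^2=o(n)$, and so $\sum_j|a_j-a'_j|=o(n)$.

Changing $O(w)$ actions changes both the sum and the cost by $O(w)$. Since $\Phi_B$ is Lipschitz, it follows that $\Phi_B(\bx,T_B)-\Phi_B(\tx,T_B)=O(w)$. By (C1) and (C2), the actions at $\bx$ are nearly optimal, and so are those at $\tx$ after $O(w)$ changes. Thus $\sum_{j\in B}|\al^j(\theta,\bx)-\al^j(\theta,\tx)|=o(n)$. By (C1) and Lemma \ref{lem:sums}(ii), we can couple the counts of all controlled blocks so that they agree with probability $1-o(1)$.

Couple each free player maximally. If her states differ, they differ at the next step with probability at most $1-2\kappa$. If they agree, (C3) bounds this probability by $K\dist(\bx,\tx)/(2n)$. There are at most $2n/M$ free players. So the expected distance is at most $(1-2\kappa+K/M+o(1))\dist(\bx,\tx)$, and $K/M\le\kappa/2$.
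\end{proof}

\section{Preliminary Results: Estimates on the Value Functions}\label{sec:values}

Fix $\al\in\calA$ and a player $i$. We let her optimize only in the phases where she is free. That is, put $A^i(\theta,\bx):=A_{x_i}$ if she is free, and $A^i(\theta,\bx):=\{\al^i(\theta,\bx)\}$ if she is controlled.

\subsection{A Frozen Phase}
Fix $\theta$. For $G:[d]^n\to\R$, set
\[
\varphi_y(\bx):=\E[G(\bX')\mid X'_i=y],\qquad
\calT_\theta G(\bx):=F^i(\bx)+\min_{a\in A^i(\theta,\bx)}\{f(x_i,a)+a\cdot\varphi(\bx)\}.
\]

\begin{proposition}\label{prop:frozen}
Let $G$ be invariant under the relabelings that fix $i$. Let $k\in\R$ and $\omega:=\|k+G-\calT_\theta G\|$.
\begin{enumerate}[(i)]
\item $|k|\le C+\omega$ and $\osc G\le C(1+\omega)\log n$.
\item Suppose that $\omega\le n^{-2}$ and that $i$ is free in the plan $(g,m)$. Then $|k-\vr(m)|\le C_0/M$, and
\begin{align*}
\|\varphi(\bx)-\varphi(\tx)\|&\le C_0\dist(\bx,\tx)/n&&\text{if }\bx\sim\tx\text{ and }x_i=\tilde x_i,\\
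\osc(\varphi(\bx)-u^m)&\le C_0/M&&\text{if $\bx$ is settled.}
\end{align*}
\item Suppose that $\omega\le n^{-2}$ and that $i$ is in a controlled group $g$ of the plan $\pl$. Then $|k-c_g(\pl)|$ is $o(1)$ if $\pl$ is full, and is at most $C_0(1+K)/M^2+o(1)$ if $\pl$ is free.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Proof of (i):} The bound on $k$ follows by evaluating at a maximum and at a minimum of $G$. Next, run two copies of the chain with the phase frozen. Player $i$ uses a minimizer for $\calT_\theta G$ in the second copy, and any action in $A^i$ in the first. For every coupling,
\[
G(\bx)-G(\tx)\le t(C+2\omega)+\E[G(\bX_t)-G(\tX_t)].
\]
It is enough to find a coupling such that, for some $t\le C\log n$, the copies agree at time $t$ with probability at least $\kappa$, up to a relabeling that fixes $i$. Then $\osc G\le t(C+2\omega)+(1-\kappa)\osc G$.

By Lemma \ref{lem:step}, with overwhelming probability both copies are settled at all times from $t_0$ to $C\log n$. From time $t_0$ on, use Lemma \ref{lem:coup}. As $\dist\le n+1$, the distance is zero after $C\log n$ steps with probability $1-o(1)$.

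If $i$ is free, we make her states agree at the first step, which succeeds with probability at least $2\kappa$. From then on she uses the same action in both copies, as Lemma \ref{lem:coup} allows.

If $i$ is in a controlled block $B$, we take one more step after the distance has vanished. In that step, the controlled counts and the free players' states have the same laws in both copies. By Lemma \ref{lem:sums}(i), the law of $(X'_i,Z_B(\bX'))$ is within $o(1)$ of the product of its marginals. So the copies can be made to agree with probability at least $2\kappa-o(1)$.

{\bf Proof of (ii):} Let $\hat\mu(\bx)\in\calP$ be $\mu(\bx)$ with $Z_B$ replaced by $\hat Z_B$ for each controlled block. Put $\hat F(\bx):=F(x_i,\hat\mu(\bx))$ and $\hat G:=G-F^i+\hat F$, and define $\hat\varphi$ from $\hat G$.

Consider $\Xi:=\frac1n\sum_B(Z_B(\bX')-T_B)$, where the sum is over the controlled blocks. It is independent of the free players' next states, and $\mu(\bX')-\Xi$ is a function of those states. With overwhelming probability, $\mu(\bX')-\Xi=\hat\mu(\bX')$. By (C1), $|\E\,\Xi|\le1/n$ and $\E|\Xi|^2\le C_0/n$. Taylor's formula and ($A_3$) now give $\|\varphi-\hat\varphi\|\le C_0/n$. Consequently,
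\begin{equation}\label{eq:hat}
\big|k+\hat G(\bx)-\hat F(\bx)-H(x_i,\hat\varphi(\bx))\big|\le C_0/n.
\end{equation}

Let $b$ be the least number such that $|\hat G(\bx)-\hat G(\tx)|\le b\dist(\bx,\tx)$ whenever $\bx\sim\tx$ and $x_i=\tilde x_i$. It is finite by the invariance of $\hat G$. Apply Lemma \ref{lem:coup} with the action $e_y$ for player $i$. We have $\bX'\sim\tX'$ with overwhelming probability, and $\osc\hat G\le C\log n$ by (i). So for all $\bx\sim\tx$,
\begin{equation}\label{eq:lip}
\|\hat\varphi(\bx)-\hat\varphi(\tx)\|\le(1-\kappa)\,b\dist(\bx,\tx)+n^{-2}.
\end{equation}
If moreover $x_i=\tilde x_i$, then $|\hat F(\bx)-\hat F(\tx)|\le C_0\dist(\bx,\tx)/n$. Now \eqref{eq:hat} yields $b\le(1-\kappa)b+C_0/n$, that is, $b\le C_0/n$. The first estimate on $\varphi$ follows from \eqref{eq:lip} when the distance is positive, and from equivariance when it is zero.

Any two settled configurations are at distance at most $2n/M+1$. So there is $v\in\R^d$ with $|\hat G(\bx)-v_{x_i}|\le C_0/M$ for all settled $\bx$. For such $\bx$, the next configuration is settled with overwhelming probability, and hence $\|\hat\varphi(\bx)-v\|\le C_0/M$. Also, $|\hat\mu(\bx)-m|\le C_0/M$. By \eqref{eq:hat},
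\[
|k+v_y-F(y,m)-H(y,v)|\le C_0/M,\qquad y\in[d].
\]
Subtracting \eqref{eq:HJ} and using \eqref{eq:contr} gives $\osc(v-u^m)\le C_0/M$, and then $|k-\vr(m)|\le C_0/M$.

{\bf Proof of (iii):} Take expectations under the invariant law of the chain with frozen phase. This gives $|k-\E[f(X_i,\al^i)+F^i(\bX)]|\le\omega$. The invariant law is unique, hence invariant under relabelings. We may therefore average the expectation over the block $B$ that contains $i$.

The configuration is settled with overwhelming probability. On that event, both $Z_B/|B|$ and $T_B/|B|$ equal $m_g+o(1)$, where $m_g$ is the target of the group. By (C1), (C2), and Lemma \ref{lem:D}, the average control cost in $B$ is $\Lambda(m_g,m_g)+o(1)$. Thus
\[
k=\Lambda(m_g,m_g)+\sum_y(m_g)_y\,\E F(y,\mu(\bX))+o(1).
\]
If the plan is full, then $\mu(\bX)=\mu_\pl+o(1)$ on settled configurations, and we are done.

If the plan is free with target $m$, let $\nu$ be the empirical distribution of the free group. On settled configurations, $\mu(\bX)=\mu_\pl+(\nu-\pi^m)/M+o(1)$. Stationarity and (C4) give $|\E\nu-(\E\nu)\Gamma^m|\le K/M+o(1)$. Since $\Gamma^m$ contracts $\calM_0$, we get $|\E\nu-\pi^m|\le C_0K/M+o(1)$. Taylor's formula at $\mu_\pl$ completes the proof.
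\end{proof}

We now specify the constants announced in Section \ref{sec:sched}. With $C_0$ as in the statement of Proposition \ref{prop:frozen}, put $K:=C_\gamma(2C_0+1)$ and $C_1:=C_0(1+K)$. There is no circularity, because $C_0$ depends on neither $K$ nor $M$.

\subsection{The Moving Phase}
Let $\bx^\circ:=(1,\dots,1)$. Define $(\rho^i,V^i)$ by $V^i(0,\bx^\circ)=0$ and
\begin{equation}\label{eq:V}
\begin{aligned}
\rho^i+V^i(\theta,\bx)&=F^i(\bx)+\min_{a\in A^i(\theta,\bx)}\{f(x_i,a)+a\cdot\psi^i(\theta,\bx)\},\\
\psi^i_y(\theta,\bx)&:=(1-r)\,\E[V^i(\tau(\bX'),\bX')\mid X'_i=y].
\end{aligned}
\end{equation}
Every transition puts mass at least $\kappa^n$ on $(\tau(\bx^\circ),\bx^\circ)$. So the right side is a contraction in the oscillation seminorm, uniformly in $\al$. The solution therefore exists, is unique, depends continuously on $\al$, and is equivariant under relabelings.

\begin{proposition}\label{prop:values}
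For every $\al\in\calA$, the following hold.
\begin{enumerate}[(i)]
\item $|\rho^i-\rho|\le4C_1\sigma/M+o(1)$ and $\|V^i\|\le Cn^{34}$.
\item If $i$ is free in phase $\theta$, the actions $\gamma^*(x_i,\psi^i(\theta,\bx))$ satisfy {\rm(C3)} and {\rm(C4)}.
\item If $B$ is controlled in phase $\theta$, there is a number $\lambda_B(\theta)$, continuous in $\al$, with $|\lambda_B(\theta)|\ge c_*n^8$ and the following property. The vectors $\chi^j:=\psi^j-\lambda_B(\theta)E_{B'}$ satisfy
\[
\osc\chi^j\le C\log n,\qquad\osc(\chi^j-\chi^{j'})\le Cn^{-1/2}\log n,\qquad j,j'\in B.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $i$ belong to the block $B$ of the group $g$. Put
\begin{gather*}
W(\theta):=V^i(\theta,\bx^\circ),\qquad R^i(\theta,\bx):=V^i(\theta,\bx)-W(\theta),\\
Y(\theta):=\eps\big(W(\theta+1)-W(\theta)\big),\qquad\lambda_B(\theta):=n^{-2}\big(Y(\theta)+Y(\theta-1)\big).
\end{gather*}
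By equivariance, $W$, $Y$, and $\lambda_B$ depend on $i$ only through $B$. Note that $\sum_\theta Y(\theta)=0$ and $\|W\|\le L\|Y\|/\eps$. Let $\calN:=\|R^i\|+\|Y\|$.

{\bf Reduction to a frozen phase:} Write $\theta':=\tau(\bX')$ and
\[
V^i(\theta',\bX')=W(\theta)+R^i(\theta,\bX')+\{R^i(\theta',\bX')-R^i(\theta,\bX')\}+\{W(\theta')-W(\theta)\}.
\]
Condition on $X'_i=y$ and use Lemma \ref{lem:step}. The first braced term has mean $O(\eps\calN)$. The second has mean $(1+s^i_y)Y(\theta)-(1-s^i_y)Y(\theta-1)+O(\eps\calN)$. The discount contributes $r\|V^i\|=O(\eps\calN)$, because $rL/\eps\le\eps$. With $\varphi^i_y:=\E[R^i(\theta,\bX')\mid X'_i=y]$, we obtain
\begin{equation}\label{eq:psi}
\psi^i_y=W(\theta)+Y(\theta)-Y(\theta-1)+\varphi^i_y+n^2\lambda_B(\theta)s^i_y+O(\eps\calN).
\end{equation}
If $i$ is free, then $s^i=0$. If she is controlled, then $\al^i\cdot s^i=0$. In both cases, \eqref{eq:V} becomes
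\begin{equation}\label{eq:red}
k(\theta)+R^i(\theta,\cdot)=\calT_\theta R^i(\theta,\cdot)+O(\eps\calN),\qquad k(\theta):=\rho^i-Y(\theta)+Y(\theta-1).
\end{equation}

{\bf A priori bounds:} By Proposition \ref{prop:frozen}(i), $|k(\theta)|\le C(1+\eps\calN)$ and $\|R^i\|\le C(1+\eps\calN)\log n$. The number $\rho^i$ is the average of $k$ over the phases, so the increments of $Y$ are at most $C(1+\eps\calN)$. Since $Y$ has mean zero, $\calN\le CL(1+\eps\calN)$. But $\eps L\le n^{-4}$. Therefore
\begin{equation}\label{eq:apr}
\calN\le CL,\qquad\eps\calN\le Cn^{-4},\qquad\|R^i\|\le C\log n,\qquad|Y(\theta)-Y(\theta-1)|\le C.
\end{equation}
In particular, $\|V^i\|\le CL^2/\eps\le Cn^{34}$.

{\bf The increments follow the schedule:} By \eqref{eq:red} and \eqref{eq:apr}, parts (ii) and (iii) of Proposition \ref{prop:frozen} apply in every phase. The group $g$ is free in a fraction $2\sigma+o(1)$ of the phases. Some other group is free in a fraction at most $2M\sigma+o(1)$. Hence
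\[
\frac1L\sum_\theta\big|k(\theta)-c_g(\pl(\theta/L))\big|\le2\sigma\frac{C_1}M+2M\sigma\frac{C_1}{M^2}+o(1)=\frac{4C_1\sigma}M+o(1).
\]
The periodicity of $\Upsilon$ gives $\int_0^1c_g(\pl(t))\,dt=\rho$, and (i) follows.

Now compare $Y(\theta)-Y(\theta-1)=\rho^i-k(\theta)$ with $\Upsilon_g'=\rho-c_g(\pl)$. After summing, we see that $Y(\theta)/L-\Upsilon_g(\theta/L)$ stays within $8C_1\sigma/M+o(1)$ of its value at $\theta=0$. Its average over the phases is $o(1)$. So
\[
|Y(\theta)/L-\Upsilon_g(\theta/L)|\le16C_1\sigma/M+o(1)\le\beta\sigma/6.
\]
By Lemma \ref{lem:sched}(ii), $|Y(\theta)|\ge\beta\sigma L/6$ whenever $g$ is controlled. Together with \eqref{eq:apr}, this gives $|\lambda_B(\theta)|\ge c_*n^8$.

{\bf The incentives:} If $i$ is free, \eqref{eq:psi} shows that $\psi^i$ equals $\varphi^i$ plus a constant vector, up to $O(n^{-4})$. Part (ii) then follows from Proposition \ref{prop:frozen}(ii) and the choice of $K$. When the distance in (C3) is zero, we use equivariance.

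If $i$ is controlled, then $n^2\lambda_Bs^i$ equals $\lambda_BE_{B'}$ plus a constant vector. So $\chi^i$ equals $\varphi^i$ plus a constant vector, up to $O(n^{-4})$, and $\osc\chi^i\le C\log n$. For $j\in B$, the value $R^j(\theta,\bx)$ is a function of $x_j$ and of the block counts, and this function is the same for all $j\in B$. The laws of the counts given $X'_j=y$ and given $X'_{j'}=y$ differ only in the law of one summand of $Z_B$. By Lemma \ref{lem:sums}(i), $\|\varphi^j-\varphi^{j'}\|\le Cn^{-1/2}\log n$. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Existence of an Equilibrium in $\calA$}
Let $\calB$ be the compact convex set of arrays $p_B(\theta,\bx)\in\calM_0$, indexed by the blocks controlled in phase $\theta$, that are invariant under relabelings and satisfy $|p_B|\le\sqrt n$. Given $(\al,p)\in\calA\times\calB$, compute $\psi^i$, $\lambda_B$, and $\chi^j$ from $\al$. Let $\Psi(\al,p)$ be the set of pairs $(\tilde\al,\tilde p)$, with $\tilde\al$ equivariant and $\tilde p$ invariant and $\calM_0$-valued, such that at every $(\theta,\bx)$:
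\begin{align}
&\tilde\al^i=\gamma^*(x_i,\psi^i)&&\text{for free }i,\label{eq:fp1}\\
&\tilde\al^j=\gamma^*(x_j,\chi^j+\tilde p_B)\quad(j\in B),\qquad\sum_{j\in B}\tilde\al^j=T_B+\frac{p_{B'}}{\lambda_{B'}}&&\text{for controlled }B.\label{eq:fp2}
\end{align}

{\bf The values of $\Psi$ are nonempty and convex:} Put $z:=T_B+p_{B'}/\lambda_{B'}$. By Proposition \ref{prop:values}(iii),
\begin{equation}\label{eq:z}
|z-T_B|\le\sqrt n/(c_*n^8)\le\delta.
\end{equation}
The conditions \eqref{eq:fp2} are the Lagrange conditions of the convex program
\[
\text{minimize }\sum_{j\in B}\{f(x_j,a_j)+a_j\cdot\chi^j\}\quad\text{over }a_j\in A_{x_j}\text{ with }\sum_{j\in B}a_j=z.
\]
Its minimizer is unique. As a function of the right side $z$, its value is convex on the ball of radius $\zeta|B|/2$ around $T_B$, with oscillation $O(n\log n)$ there. The multipliers $\tilde p_B$ are the negatives of the subgradients of this function at $z$. They form a nonempty convex set and satisfy $|\tilde p_B|\le C\log n\le\sqrt n$. Uniqueness makes $\tilde\al$ equivariant, and we can choose one multiplier for each orbit of the relabelings.

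{\bf $\Psi$ maps into $\calA\times\calB$:} We have just seen that $\tilde p\in\calB$. Condition (C1) is \eqref{eq:z}, and (C3) and (C4) are Proposition \ref{prop:values}(ii). For (C2), let $(a_j)$ attain $\Phi_B(\bx,z)$ and fix $j_0\in B$. Since $\sum_j(a_j-\tilde\al^j)=0$, the optimality of $\tilde\al$ gives
\[
\sum_{j\in B}f(x_j,\tilde\al^j)\le\Phi_B(\bx,z)+\sum_{j\in B}(a_j-\tilde\al^j)\cdot(\chi^j-\chi^{j_0})\le\Phi_B(\bx,T_B)+C\delta+C\sqrt n\log n.
\]
For large $n$, this implies (C2).

{\bf The fixed point:} All terms in \eqref{eq:fp1} and \eqref{eq:fp2} are continuous, so $\Psi$ has a closed graph. By Kakutani's theorem, it has a fixed point $(\al,p)$. There, \eqref{eq:fp2} for the block $B'$ reads $E_{B'}=p_B/\lambda_B$. Hence $\chi^j+p_B=\psi^j$ for $j\in B$. So {\it every} player, controlled or free, satisfies
\[
\al^i(\theta,\bx)=\gamma^*(x_i,\psi^i(\theta,\bx)),
\]
and the minimum in \eqref{eq:V} equals $H(x_i,\psi^i(\theta,\bx))$.

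Finally, evaluate at $\theta=\tau(\bx)$. The functions
\[
v^i(\bx):=V^i(\tau(\bx),\bx),\qquad\al^i(\bx):=\al^i(\tau(\bx),\bx),
\]
together with $\vr^i:=\rho^i$, solve \eqref{NS}. They define a stationary Markov equilibrium.

\subsection{Proof of (i)}
We have $J^i_r=\rho^i+rv^i(\bX_0)$. By Proposition \ref{prop:values}(i) and Lemma \ref{lem:sched},
\[
|J^i_r-\rho_\Pi|\le2\eta(\|f\|+\|F\|)+4C_1\sigma/M+o(1).
\]
The first two terms are as small as we wish, by the choice of $\eta$ and $\sigma$.

\subsection{Proof of (ii)}
Start the equilibrium chain from its invariant law and put $\theta_t:=\tau(\bX_t)$. Averaging \eqref{eq:step} over $y$ shows that, given $\bX_t$, each of the steps $\pm1$ has probability $\eps+O(\eps^2)$. Longer steps have negligible probability. For a smooth function $\phi$ on $\R/\Z$, stationarity gives
\[
0=\E[\phi(\theta_1/L)-\phi(\theta_0/L)]=\frac\eps{L^2}\Big(\E\phi''(\theta_0/L)+O(1/L)+O(\eps L)\Big).
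\]
Every smooth function with mean zero is of the form $\phi''$. So $\theta_0/L$ converges in law to the uniform distribution.

With probability $1-O(\eps)$, the phase is constant from time $0$ to time $t_0$, and each of these steps lands on its targets. On this event, $\bX_{t_0}$ is settled in phase $\theta_{t_0}$. If the plan of that phase is uniform with target $m$, then $\mu(\bX_{t_0})=m+o(1)$. The schedule is a step function, so by Lemma \ref{lem:sched}(iii) every weak limit of the law of $\mu(\bX)$ dominates $(1-\eta)(1-2M\sigma)\Pi$. Such a limit is within $\eta+2M\sigma$ of $\Pi$ in total variation. We choose $\eta$, and then $\sigma$, small. The diagonal argument from the start of Section \ref{sec:sched} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:main}}
Let $m_*$ minimize $S$ and let $m^*$ maximize $\vr$ on $\calD$. Then $S(m^*)\ge\vr(m^*)=\vr^+$. So the measures $\Pi$ on $\{m_*,m^*\}$ realize every mean social cost in $[\vr^-,\vr^+)$. Theorem \ref{thm:main} gives (i), with one more diagonal argument for the endpoint $\vr^+$. By Lemma \ref{lem:D}, the set $\{S<\vr^+\}$ contains a point of $\calD^\circ$ and a neighborhood of it. Taking $\Pi$ to be a point mass gives (ii). When $F_1$ is affine, both bounds in Proposition \ref{prop:stat}(iii) apply, and (iii) follows. \qed

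\footnotesize
\begin{thebibliography}{99}
\bibitem{ABC} A.~Arapostathis, A.~Biswas, and J.~Carroll. On solutions of mean field games with ergodic cost. {\em J. Math. Pures Appl.}, 107:205--251, 2017.
\bibitem{BCS} M.~Barlo, G.~Carmona, and H.~Sabourian. Repeated games with one-memory. {\em J. Econom. Theory}, 144:312--336, 2009.
\bibitem{BC} E.~Bayraktar and A.~Cohen. Analysis of a finite state many player game using its master equation. {\em SIAM J. Control Optim.}, 56:3538--3568, 2018.
\bibitem{Bis} A.~Biswas. Mean field games with ergodic cost for discrete time Markov processes. arXiv:1510.08968, 2015.
\bibitem{CDLL} P.~Cardaliaguet, F.~Delarue, J.-M. Lasry, and P.-L. Lions. {\em The Master Equation and the Convergence Problem in Mean Field Games}. Princeton University Press, 2019.
\bibitem{CaPo} P.~Cardaliaguet and A.~Porretta. Long time behavior of the master equation in mean field game theory. {\em Anal. PDE}, 12:1397--1453, 2019.
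\bibitem{CR} P.~Cardaliaguet and C.~Rainer. An example of multiple mean field limits in ergodic differential games. {\em NoDEA Nonlinear Differential Equations Appl.}, 27, 2020. arXiv:1907.09785.
\bibitem{CP} A.~Cecchin and G.~Pelino. Convergence, fluctuations and large deviations for finite state mean field games via the master equation. {\em Stochastic Process. Appl.}, 129:4510--4555, 2019.
\bibitem{CW} B.~Chen and G.~W. Wornell. Quantization index modulation: a class of provably good methods for digital watermarking and information embedding. {\em IEEE Trans. Inform. Theory}, 47:1423--1443, 2001.
\bibitem{CZ1} A.~Cohen and E.~Zell. Analysis of the finite-state ergodic master equation. {\em Appl. Math. Optim.}, 87, 2023.
\bibitem{CZ2} A.~Cohen and E.~Zell. Asymptotic Nash equilibria of finite-state ergodic Markovian mean field games. arXiv:2404.11695, 2024.
\bibitem{DGP} C.~Daskalakis, P.~W. Goldberg, and C.~H. Papadimitriou. The complexity of computing a Nash equilibrium. {\em SIAM J. Comput.}, 39:195--259, 2009.
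\bibitem{Dut} P.~K. Dutta. A folk theorem for stochastic games. {\em J. Econom. Theory}, 66:1--32, 1995.
\bibitem{Fel} E.~Feleqi. The derivation of ergodic mean field game equations for several populations of players. {\em Dyn. Games Appl.}, 3:523--536, 2013.
\bibitem{FLM} D.~Fudenberg, D.~Levine, and E.~Maskin. The folk theorem with imperfect public information. {\em Econometrica}, 62:997--1039, 1994.
\bibitem{FY} D.~Fudenberg and Y.~Yamamoto. The folk theorem for irreducible stochastic games with imperfect public monitoring. {\em J. Econom. Theory}, 146:1664--1683, 2011.
\bibitem{GMS10} D.~A. Gomes, J.~Mohr, and R.~R. Souza. Discrete time, finite state space mean field games. {\em J. Math. Pures Appl.}, 93:308--328, 2010.
\bibitem{GMS13} D.~A. Gomes, J.~Mohr, and R.~R. Souza. Continuous time finite state mean field games. {\em Appl. Math. Optim.}, 68:99--143, 2013.
\bibitem{HSY} F.~H\"ofer, H.~M. Soner, and A.~Y{\i}lmaz. Markov perfect equilibria in discrete finite-player and mean-field games. arXiv:2507.04540, 2025.
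\bibitem{HO} J.~H\"orner and W.~Olszewski. How robust is the folk theorem? {\em Quart. J. Econom.}, 124:1773--1814, 2009.
\bibitem{HSTV} J.~H\"orner, T.~Sugaya, S.~Takahashi, and N.~Vieille. Recursive methods in discounted stochastic games: an algorithm for $\delta\to1$ and a folk theorem. {\em Econometrica}, 79:1277--1318, 2011.
\bibitem{HMC} M.~Huang, R.~P. Malham\'e, and P.~E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. {\em Commun. Inf. Syst.}, 6:221--251, 2006.
\bibitem{Lac} D.~Lacker. On the convergence of closed-loop Nash equilibria to the mean field game limit. {\em Ann. Appl. Probab.}, 30:1693--1761, 2020.
\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. {\em Jpn. J. Math.}, 2:229--260, 2007.
\bibitem{RO} D.~Rahman and I.~Obara. Mediated partnerships. {\em Econometrica}, 78:285--308, 2010.
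\bibitem{San} Y.~Sannikov. Games with imperfectly observable actions in continuous time. {\em Econometrica}, 75:1285--1329, 2007.
\bibitem{TZ} L.~Tangpi and K.~Zhang. The convergence problem for ergodic mean field games. arXiv:2612.23040, 2026.
\end{thebibliography}

\end{document}
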